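# The price of adaptation for linear functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which accuracies a single estimator of a linear functional can attain simultaneously on nested convex classes, in any i.i.d. model that depends linearly on its parameter. Under a domination condition, the answer is a two-point Kullback–Leibler formula. It holds up to constants for every sample size, and it gives the exact asymptotic constant whenever the price of adaptation diverges. Without domination, two-point subproblems determine the answer up to a triple logarithm, and this loss is unavoidable. Domination is automatic in the convolution model for a large class of noise densities, with no condition on their characteristic function. We deduce the optimal minimax and adaptive rates in the setting of Butucea and Comte, including the cases they left open. We also compute an exact adaptive constant for Gaussian deconvolution.

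## 1. Introduction

### 1.1 The problem

Let $\mathcal V$ be a convex set and $\theta:\mathcal V\to\mathbb R$ an affine functional. Let $g\mapsto P_g$ be an affine map to probability laws with densities $p_g$ relative to a σ-finite measure. We observe $n$ independent draws from $P_g$. Density estimation, deconvolution and mixture models all have this form. Write
$$\operatorname{risk}(\hat\theta,g)=\big(E_g(\hat\theta-\theta(g))^2\big)^{1/2}.$$

Given classes $\mathcal F_\lambda\subset\mathcal V$ and target accuracies $\varphi_\lambda$ with $t_0=\inf_\lambda\varphi_\lambda>0$, put
$$\mathcal R=\inf_{\hat\theta}\ \sup_\lambda\ \sup_{g\in\mathcal F_\lambda}\frac{\operatorname{risk}(\hat\theta,g)}{\varphi_\lambda}.$$
The basic problem of adaptive estimation, going back to Lepski [16], is to evaluate $\mathcal R$. For example, adaptation without loss is possible exactly when $\mathcal R$ stays bounded with the minimax risks as targets.

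### 1.2 Previous results

**One class.** For one convex class, Donoho and Liu [10] showed that a modulus of continuity determines the minimax rate. Juditsky and Nemirovski [12] and Polyanskiy and Wu [20] gave versions with universal constants. Finite unions of convex sets are treated in [6, 13].

**Adaptation.** In Gaussian white noise, Cai and Low [7] determined adaptive rates, up to constants, from a between-class modulus. Exact adaptive constants are known for particular smoothness scales [17, 21, 14, 3]. For abstract density models, [9] gives general lower bounds. We know of no necessary and sufficient criterion for general i.i.d. models. Nor do we know of an exact formula for general convex scales, even in white noise.

**Deconvolution.** Butucea and Comte [4] proved minimax and adaptive upper bounds for general linear functionals. Their lower bounds cover only point evaluation. They leave open the case where the noise is supersmooth of order $\rho>1$, as Gaussian noise is, and the density is supersmooth of order $r\ge\rho$. The case $r<\rho$ was solved in [5]. Pensky [19] proved minimax lower bounds for general functionals on Sobolev classes, with logarithmic gaps in several regimes.

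### 1.3 New results

Put $\mathcal G_t=\bigcup_{\varphi_\lambda\le t}\mathcal F_\lambda$ and $\mathcal G=\bigcup_t\mathcal G_t$. With $\sup\emptyset=0$, define
$$\omega(\mathcal F,\mathcal F';y)=\sup\big\{|\theta(g')-\theta(g)|:\ g\in\mathcal F,\ g'\in\mathcal F',\ n\,\mathrm{KL}(P_{g'}\|P_g)\le y\big\},$$
$$\Gamma(x)=\sup_{0<s\le t}\ \frac{\omega\big(\mathcal G_s,\mathcal G_t;\ x+2\log(t/s)\big)}{s+t}.$$
The value of the hardest two-point subproblem is
$$\mathcal R_2=\sup_{s\le t}\ \sup_{g\in\mathcal G_s,\,g'\in\mathcal G_t}\ \inf_{\hat\theta}\ \max\Big\{\frac{\operatorname{risk}(\hat\theta,g)}s,\frac{\operatorname{risk}(\hat\theta,g')}t\Big\}\ \le\ \mathcal R .$$
We use two conditions.

- **(C)** There is a nonempty set $\mathcal K$, the *core*, such that every nonempty $\mathcal G_t$ is a union of at most $N$ convex sets, each containing $\mathcal K$.
- **(D)** For every $g\in\mathcal G$ there is $g_0\in\mathcal K$ with $P_g\le D\,P_{g_0}$.

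Nested convex classes with a common point satisfy (C) with $N=1$. Condition (D) holds, for instance, for densities on a unit cube that are bounded by $D$, when the core contains the uniform density. We assume no compactness, symmetry or regularity of the modulus.

**Theorem 1.** *Assume (C) and (D). For every $\varepsilon\in(0,1)$ there is $K\ge1$, depending only on $\varepsilon$ and $D$, such that for all $n$*
$$(1-\varepsilon)\,\Gamma(-K)\ \le\ \mathcal R_2\ \le\ \mathcal R\ \le\ (1+\varepsilon)\,\Gamma\big(K\log(eN)\big).$$
*Moreover, $\Gamma(1)/12\le\mathcal R_2\le\mathcal R\le C_D\log(eN)\,\Gamma(1)$.*

The theorem also holds in Gaussian white noise, without (D); see Section 3.4.

**Corollary A (criterion for adaptation).** *Suppose also that the classes are convex and nested, and that $\varphi_\lambda\le\varphi_\mu$ whenever $\mathcal F_\lambda\subset\mathcal F_\mu$. Then, up to factors depending only on $D$,*
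$$\mathcal R\asymp\sup_{\mathcal F_\lambda\subset\mathcal F_\mu}\frac{\omega\big(\mathcal F_\lambda,\mathcal F_\mu;\,1+2\log(\varphi_\mu/\varphi_\lambda)\big)}{\varphi_\mu}.$$

Taking the minimax risks as targets gives a necessary and sufficient condition for adaptation without loss.

Let $\mathcal O=\sup_t t^{-1}\inf_{\hat\theta}\sup_{g\in\mathcal G_t}\operatorname{risk}(\hat\theta,g)$. This is the value attained by an oracle who knows $t$, so $\mathcal R/\mathcal O$ is the price of adaptation.

**Corollary B (exact constant).** *Consider any sequence of problems satisfying (C) and (D), with $D$ bounded and $0<\mathcal R<\infty$. If $\mathcal R/(\mathcal O\log(eN))\to\infty$, then*
$$\mathcal R\sim\mathcal R_2\sim\Gamma(0).$$

The next theorem determines what happens without domination.

**Theorem 2.** *Assume only that every $\mathcal G_t$ is convex and that $\sup_\lambda\varphi_\lambda\le Vt_0$, where $V\ge100$. Then, with a universal constant $C$,*
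$$\mathcal R\le C\,\mathcal R_2\,\log\log\log V .$$
*There are such problems, on finite sample spaces and with $V\to\infty$, for which $\mathcal R_2\le1$ and $\mathcal R\ge(\frac14-o(1))\log\log\log V$.*

Sections 5 and 6 treat deconvolution. Theorem 3 verifies (D), Theorem 4 gives the optimal rates, and Theorem 5 gives an exact constant in the case left open in [4].

Our estimators are built from tests, and we make no claim about their computational cost. For non-nested classes the two bounds of Theorem 1 depend differently on $N$. Some dependence on $N$ is already unavoidable in minimax estimation [6].

## 2. Three tools

The *gap* of a pair $(g,g')$ is $\Delta=|\theta(g')-\theta(g)|$. We write $P,Q$ for $P_g,P_{g'}$, and $p,q$ for their densities. For levels $s\le t$ we write $\ell=2\log(t/s)$. For $0<\eta<1$, put
$$d_\eta(P,Q)=1-\int p^\eta q^{1-\eta}.$$

**Shrinking.** To *shrink* a pair in $\mathcal G_s\times\mathcal G_t$ by $v\in(0,1]$ towards $g_0$ means to replace it by
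$$\big(vg+(1-v)g_0,\ vg'+(1-v)g_0\big).$$
The new pair remains in $\mathcal G_s\times\mathcal G_t$ if $g_0\in\mathcal K$. It also does so if $g_0=g$ and $\mathcal G_t$ is convex. The gap is multiplied by $v$. By joint convexity, KL and $d_\eta$ are multiplied by at most $v$. In particular,
$$\omega(\mathcal G_s,\mathcal G_t;uy)\le u\,\omega(\mathcal G_s,\mathcal G_t;y)\qquad(u\ge1,\ y\ge0).\tag{1}$$

The first lemma is an asymmetric form of the classical Le Cam–Birgé test [15, 1].

**Lemma 1.** *Let $\mathcal B,\mathcal B'\subset\mathcal V$ be convex, and suppose $n\,d_\eta(P_g,P_{g'})\ge z$ on $\mathcal B\times\mathcal B'$. For every $y$ there is a randomized test between them whose error probability is at most $e^{-y}e^{\eta y-z}$ on $\mathcal B$ and at most $e^{\eta y-z}$ on $\mathcal B'$.*

*Proof.* Let $\bar p$ and $\bar q$ be finite mixtures of the $n$-fold product densities from $\mathcal B$ and $\mathcal B'$. Under $\bar p$, the conditional law of each observation given the earlier ones is $P_g$ for some $g\in\mathcal B$. The same holds for $\bar q$ and $\mathcal B'$. Integrating out one coordinate at a time gives
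$$\int\bar p^\eta\bar q^{1-\eta}\le(1-z/n)^n\le e^{-z}.$$
Hence
$$\min_{0\le\phi\le1}\int\big(e^y\phi\,\bar p+(1-\phi)\bar q\big)=\int\min(e^y\bar p,\bar q)\le e^{\eta y-z}.$$
The tests $\phi$ form a weak-* compact convex set. The integral is affine and continuous in $\phi$, and affine in $(\bar p,\bar q)$. By the minimax theorem, one test satisfies the bound for all $(\bar p,\bar q)$. ∎

The second lemma combines tests without losing a constant factor. It is related to Birgé's T-estimators [1] and to the construction in [13].

A *duel* consists of two disjoint nonempty subsets of $\mathcal G$, its *sides*, and a test that declares one side the loser. Its *stake* $S$ is the supremum of the gaps between its sides.

**Lemma 2.** *Let $a:\mathcal G\to[0,\infty)$. Take countably many duels whose sides are unions of cells of one countable partition of $\mathcal G$. Suppose every pair with gap larger than $a(g)+a(g')$ lies on opposite sides of some duel. Then there is an estimator such that, for all $g\in\mathcal G$,*
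$$\operatorname{risk}(\hat\theta,g)\le a(g)+\Big(\sum_{\text{duels involving }g}S^2\,P_g^n(\text{the side of }g\text{ loses})\Big)^{1/2}.$$

*Proof.* Let $X(g)$ be the supremum of the stakes of the duels that $g$'s side loses. Consider the closed intervals with centre $\theta(g)$ and radius $a(g)+X(g)$. Any two of them meet: either the gap is at most $a(g)+a(g')$, or one of the two points lost a duel whose stake is at least the gap.

Let $\hat\theta$ be the supremum of the left endpoints, or $0$ if all radii are infinite. Then $\hat\theta$ lies in every interval. It is measurable because $X(g)$ depends only on the cell of $g$. Bound $X(g)^2$ by the sum of the squared stakes lost, and apply Minkowski's inequality. Averaging over the randomization of the tests does not increase the risk. ∎

## 3. Proof of Theorem 1 and its corollaries

### 3.1 Lower bounds

These are constrained risk arguments in the style of [16, 2]. Suppose an estimator has risks at most $As$ and $At$ at the two points of a pair in $\mathcal G_s\times\mathcal G_t$. For the event $E=\{|\hat\theta-\theta(g)|\ge\Delta/2\}$, Chebyshev's inequality gives
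$$P^n(E)\le4A^2s^2/\Delta^2,\qquad Q^n(E^c)\le4A^2t^2/\Delta^2.\tag{2}$$
If $\Delta>6At$, data processing yields
$$n\,\mathrm{KL}(Q\|P)\ge Q^n(E)\log\frac1{P^n(E)}-\log2\ge\tfrac89(\ell+\log9)-\log2>\tfrac12(1+\ell).$$
Shrinking by $1/2$ therefore shows that
$$\omega(\mathcal G_s,\mathcal G_t;1+\ell)\le12At\tag{3}$$
whenever the risks $(As,At)$ are attainable on each pair in $\mathcal G_s\times\mathcal G_t$. Thus $\Gamma(1)\le12\mathcal R_2$.

For the sharp bound, take a pair with $n\,\mathrm{KL}(Q\|P)\le\ell-K$. Then $\ell\ge K$. Put $\delta=\varepsilon/2$, and shrink by $1-\delta$ towards a core point with $Q\le DP_{g_0}$. Call the new pair $(\tilde g,\tilde g')$, with laws $\tilde P,\tilde Q$. Its likelihood ratio satisfies $\tilde q/\tilde p\le M:=D/\delta$.

On $[0,M]$ we have $z\log^2z\le C_M(z\log z-z+1)$, because the ratio of the two sides extends continuously. So under $\tilde Q^n$ the sample log-likelihood ratio has mean at most $(1-\delta)\ell$ and variance at most $C_M\ell$. The event $F$ that it is at most $(1-\delta/2)\ell$ therefore satisfies
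$$\tilde Q^n(F)\ge1-\frac{4C_M}{\delta^2K}.$$
If an estimator has risks at most $(As,At)$ on the new pair, then
$$(1-\delta)\Delta\,\tilde Q^n(F)^{1/2}\le At+\big(E_{\tilde g'}(\hat\theta-\theta(\tilde g))^2\mathbf 1_F\big)^{1/2}\le At\,(1+e^{-\delta K/4}).$$
For $K$ large in terms of $\varepsilon$ and $D$, this gives $(1-\varepsilon)\Delta\le At$. Hence $(1-\varepsilon)\Gamma(-K)\le\mathcal R_2$.

### 3.2 Upper bound

Put $x=K\log(eN)$. Both $\mathcal R$ and $\Gamma$ are homogeneous in $\theta$. After renaming $\varepsilon$, it therefore suffices to prove that $\Gamma(x)\le1$ implies $\mathcal R\le(1+\varepsilon)(1+4\varepsilon)$.

**Step 1: from KL separation to testability.** Fix $s\le t$ and put $y_0=x+\ell$. By (1), every pair in $\mathcal G_s\times\mathcal G_t$ with $\Delta>s+t$ satisfies
$$n\,\mathrm{KL}(Q\|P)\ge y_0\,\Delta/(s+t).\tag{4}$$

Now suppose $\Delta\ge u(1+\varepsilon)(s+t)$ with $u\ge1$. Shrink as in Section 3.1, this time with $\delta=\varepsilon/3$. The new gap still exceeds $s+t$, and $z=\tilde q/\tilde p\le M=D/\delta$.

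The quantities $d_\eta(\tilde P,\tilde Q)$ and $\mathrm{KL}(\tilde Q\|\tilde P)$ are the $\tilde P$-expectations of
$$\eta+(1-\eta)z-z^{1-\eta}\qquad\text{and}\qquad z\log z-z+1.$$
Both functions vanish at $1$, as do their first derivatives. The ratio of their second derivatives is $\eta(1-\eta)z^{-\eta}$. Therefore
$$d_\eta(\tilde P,\tilde Q)\ge\eta(1-\eta)M^{-\eta}\,\mathrm{KL}(\tilde Q\|\tilde P).$$
Choose $\eta=\eta(\varepsilon,D)$ so small that $(1-\eta)M^{-\eta}(1+\varepsilon)\ge1+\varepsilon/2$. Applying (4) to the new pair gives
$$n\,d_\eta(P,Q)\ge\frac{n\,d_\eta(\tilde P,\tilde Q)}{1-\delta}\ge\eta(1+\varepsilon/2)\,uy_0.\tag{5}$$

**Step 2: the duels.** Let $t_j=t_0(1+\varepsilon)^j$ for $j\ge0$. Write each nonempty $\mathcal G_{t_j}$ as a union of at most $N$ convex *pieces of level $t_j$*. Assign each $g\in\mathcal G$ to one piece that contains it and has the least possible level, denoted $t(g)$. Then $t(g)\le(1+\varepsilon)t$ on $\mathcal G_t$. Put $a(g)=(1+3\varepsilon)t(g)$.

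Take any ordered pair of pieces $\mathcal C,\mathcal C'$, possibly equal, with levels $s\le t$. Take any two half-open intervals $I,I'$ of the grid $\varepsilon t\mathbb Z$ whose distance is $u(1+\varepsilon)(s+t)$ for some $u\ge1$. Form a duel between

- the points assigned to $\mathcal C$ with $\theta\in I$, and
- the points assigned to $\mathcal C'$ with $\theta\in I'$,

provided both sets are nonempty. Its stake is at most $6ut$.

A pair with gap larger than $a(g)+a(g')$ lies in grid intervals at distance at least $\Delta-2\varepsilon t>(1+\varepsilon)(s+t)$. So some duel opposes its two points. The union of all the grids is locally finite, which provides the countable partition required in Lemma 2.

To decide the duel, apply Lemma 1 to the convex sets $\mathcal C\cap\theta^{-1}(I)$ and $\mathcal C'\cap\theta^{-1}(I')$, using (5) and $y=uy_0$. With $b=\eta\varepsilon/4$, the two error probabilities are at most
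$$(s/t)^2e^{-2buy_0}\qquad\text{and}\qquad e^{-2buy_0}.$$

**Step 3: summation.** Take $K\ge1/b$. Whichever side contains $g$, the contribution of a duel to the sum in Lemma 2 is at most
$$36\,t(g)^2u^2e^{-2buy_0}\le36\,t(g)^2\,u^2e^{-u}\,e^{-bx}(s/t)^{2b}.$$
Fix $g$ and the opposing piece. The possible values of $u$ are at least $\varepsilon/4$ apart, and each occurs at most four times. Summing over $u$, then over pieces and levels, bounds the total by
$$C_\varepsilon\,t(g)^2\,Ne^{-bx}\sum_{k\in\mathbb Z}(1+\varepsilon)^{-2b|k|}.$$
This is at most $\varepsilon^2t(g)^2$ when $K$ is large in terms of $\varepsilon$ and $D$. Lemma 2 gives $\operatorname{risk}(\hat\theta,g)\le(1+4\varepsilon)t(g)$, as required.

Finally, (1) gives $\Gamma(x)\le x\,\Gamma(1)$, which proves the last inequality of the theorem. ∎

### 3.3 The corollaries

*Proof of Corollary A.* The displayed supremum is at most $2\Gamma(1)$. Conversely, let $g\in\mathcal F_\lambda$ and $g'\in\mathcal F_\mu$, where $\varphi_\lambda\le s\le t$ and $\varphi_\mu\le t$. Replacing $\mu$ by $\lambda$ if necessary, we may assume $\mathcal F_\lambda\subset\mathcal F_\mu$. With $z=t/\varphi_\mu\ge1$,
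$$1+2\log(t/s)\le2z\big(1+2\log(\varphi_\mu/\varphi_\lambda)\big).$$
Shrinking by $1/(2z)$ towards $g$ shows that $\Gamma(1)$ is at most twice the supremum. ∎

*Proof of Corollary B.* Fix $\varepsilon$, and put $x=K\log(eN)$ and $\ell_0=(x+2K)/\varepsilon$. If $\ell\ge\ell_0$, then $x+\ell\le(1+\varepsilon)(\ell-K)$. If $\ell<\ell_0$, then (1) and (3) give
$$\omega(\mathcal G_s,\mathcal G_t;x+\ell)\le(x+\ell_0)\,\omega(\mathcal G_t,\mathcal G_t;1)\le12(x+\ell_0)\,\mathcal O\,t.$$
Hence
$$\Gamma(x)\le\max\{(1+\varepsilon)\Gamma(-K),\ 12(x+\ell_0)\mathcal O\}.$$
The second term is $o(\mathcal R)$, while $\mathcal R\le2\Gamma(x)$. So the first term is eventually the maximum. Then $\mathcal R$, $\mathcal R_2$ and $\Gamma(0)$ all lie between $(1-\varepsilon)\Gamma(-K)$ and $(1+\varepsilon)^2\Gamma(-K)$. ∎

### 3.4 Gaussian white noise

Suppose we observe $Y=m(g)+W$, where $m$ is an affine map into a Hilbert space and $W$ is white noise. Replace $n\,\mathrm{KL}$ by $\|m(g')-m(g)\|^2/2$. Then Theorem 1 and both corollaries hold under (C) alone.

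For the lower bound, the variance of the log-likelihood ratio is twice its mean, so Section 3.1 applies. For the upper bound, let $v$ be the shortest vector in the closure of $m(\mathcal B')-m(\mathcal B)$. The means of $\langle v,Y\rangle$ on the two sets are separated by $\|v\|^2$. Thresholding this statistic gives the error bounds of Lemma 1 with $z=\eta(1-\eta)\|v\|^2/2$. By (4), this $z$ is at least the right side of (5) for small $\eta$. The rest of the proof is unchanged.

## 4. Proof of Theorem 2

### 4.1 Upper bound

We let the order $\eta$ depend on the ratio of the two error probabilities, as is done for simple hypotheses in [18]. By homogeneity, assume $\mathcal R_2<1$.

For a pair in $\mathcal G_s\times\mathcal G_t$ with gap $15t$, (2) gives an event $E$ with $P^n(E)\le e^{-4-\ell}$ and $Q^n(E^c)\le e^{-4}$. Put $\eta=2/(4+\ell)\le1/2$. By Hölder's inequality,
$$1-nd_\eta\le(1-d_\eta)^n\le P^n(E)^\eta+Q^n(E^c)^{1-\eta}\le2e^{-2}<\tfrac12.$$
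By shrinking towards $g$, a gap of at least $15ut$ with $u\ge1$ implies $nd_\eta\ge u/2$.

Apply Lemma 1 with $z=u/2$ and $y=u/(4\eta)$. For $u\ge32$, convex subsets of $\mathcal G_s$ and $\mathcal G_t$ whose gaps are all at least $15ut$ can then be tested with errors at most
$$(s/t)^8e^{-u/4}\qquad\text{and}\qquad e^{-u/4}.\tag{6}$$

Let $t_j=2^jt_0$ for $0\le j\le J=\lceil\log_2V\rceil$. Let $j(g)$ be the least $j$ with $g\in\mathcal G_{t_j}$, and put $t(g)=t_{j(g)}$. Set
$$u_0=32+\lceil8\log\log J\rceil,\qquad a(g)=15(u_0+2)\,t(g).$$

Take $k\le J$ and $i\in\{0,1,2,4,8,\dots\}$ with $i\le k$. Put $s=t_{k-i}$ and $t=t_k$. For intervals $I,I'$ of the grid $15t\mathbb Z$ at distance $15ut$, with $u\ge u_0$ an integer, form the duel
$$\{g:\ i\le k-j(g)\le2i,\ \theta(g)\in I\}\quad\text{against}\quad\{g':\ j(g')=k,\ \theta(g')\in I'\}.$$
Decide it by the test (6) for $\mathcal G_s\cap\theta^{-1}(I)$ and $\mathcal G_t\cap\theta^{-1}(I')$. Its stake is at most $15(u+2)t$, and the hypotheses of Lemma 2 hold.

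A point $g$ lies on the first side for at most two values of $i$ for each $k\ge j(g)$. There $(s/t)^8\le(t(g)/t)^4$. It lies on the second side only for $k=j(g)$, and for at most $2+\log_2J$ values of $i$. The sum in Lemma 2 is therefore at most
$$C\,t(g)^2\Big(\sum_{k\ge j(g)}4^{j(g)-k}+\log J\Big)\sum_{u\ge u_0}u^2e^{-u/4}\le C'\,t(g)^2.$$
Hence $\mathcal R\le Cu_0\le C'\log\log\log V$.

### 4.2 The triple logarithm is necessary

Fix a large integer $m$. Put $u=\log m$ and $\epsilon_i=\exp(-m^{3i})$ for $0\le i\le m$. Let $n$ be large in terms of $m$. Define
$$\mathcal V=\{g=(\vartheta,g_1,\dots,g_m):\ 0\le\vartheta\le g_i\le u\text{ for all }i\},\qquad\theta(g)=\vartheta.$$
On the sample space $\{+,-,0,1,\dots,m\}$, let
$$P_g(\pm)=\tfrac14\pm\vartheta/\sqrt n,\qquad P_g(i)=g_i/n\quad(1\le i\le m),$$
with the remaining mass at $0$. Write $n_\pm$ and $n_i$ for the observed counts.

Give $\mathcal V$ the target $1$. For $1\le i\le m$, give the class
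$$\mathcal F_i=\{g\in\mathcal V:\ \vartheta=0,\ g_l\le\epsilon_l\text{ for }1\le l\le i\}$$
the target $\varphi_i=u\sqrt{\epsilon_i}$. These classes are convex and nested. We have $V=1/\varphi_m$, so $\log\log\log V\sim u$.

**Every pair is easy.** If both points have $\vartheta=0$, estimate by $0$. If neither lies in $\mathcal F_1$, use $(n_+-n_-)/(2\sqrt n)$, which is unbiased with variance at most $1$. In the remaining case, one point lies in $\mathcal F_i$ with $i$ maximal, and the other has $\vartheta'>0$. The estimator $\vartheta'\mathbf 1\{n_i\ge1\}$ then has squared risks at most $u^2\epsilon_i$ and $\vartheta'^2e^{-\vartheta'}\le1$. Thus $\mathcal R_2\le1$.

**The whole problem is hard.** Let $\mathbb Q$ be the law of the sample at $(u,u,\dots,u)$. Let $\mathbb P_i$ be its law at $(0,\epsilon_1,\dots,\epsilon_i,u,\dots,u)\in\mathcal F_i$. Put
$$Y=(1+4u/\sqrt n)^{n_+}(1-4u/\sqrt n)^{n_-},$$
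$$E_i=\Big\{n_i=0,\ \ \sum_{l=1}^mn_l\le8mu,\ \ Y\le8e^{8u^2}\Big\}.$$
We have $E_{\mathbb Q}Y=(1+8u^2/n)^n\le e^{8u^2}$. By Markov's inequality, each of the last two conditions in $E_i$ fails with $\mathbb Q$-probability at most $1/8$.

As $n\to\infty$, the counts $n_1,\dots,n_m$ converge under $\mathbb Q$ to independent Poisson($u$) variables. The probability that none vanishes tends to $(1-1/m)^m<1/2$. So $E=\bigcup_iE_i$ has $\mathbb Q(E)\ge1/4$.

For large $m$, we have on $E_i$
$$\frac{d\mathbb Q}{d\mathbb P_i}\le8e^{8u^2}(u/\epsilon_{i-1})^{8mu}\le\frac1{m\varphi_i^2}.$$
Suppose $\hat\theta$ meets all targets within a factor $A$. Then $E_{\mathbb Q}\hat\theta^2\mathbf 1_E\le\sum_iA^2/m=A^2$, and also $E_{\mathbb Q}(\hat\theta-u)^2\le A^2$. Hence $u\,\mathbb Q(E)^{1/2}\le2A$, which gives $A\ge u/4$. ∎

## 5. The convolution model

From now on $p_g=g*f$, where $f$ is a known noise density. Put $\bar f(x)=\sup_{|y-x|<1}f(y)$.

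### 5.1 General noise, functionals and scales

**Theorem 3.** *On $\mathbb R^d$, suppose $\bar f$ is integrable. Let the classes be nested convex sets of densities that are stable under convolution with probability measures and share an element $g_*$. Then (C) holds with $N=1$ and*
$$\mathcal K=\{g_**\nu:\ \nu\text{ a probability measure}\},$$
*and (D) holds with $D$ depending only on $f$ and $g_*$. Thus Theorem 1 and its corollaries apply to every linear functional.*

*Proof.* Only (D) needs checking. Choose $z$ such that the open unit ball around $z$ has $P_{g_*}$-mass $m>0$. Let $\nu$ have density $\bar f(\cdot+z)/\|\bar f\|_1$. Since $\bar f(x-y+z)\ge f(x)$ when $|y-z|<1$,
$$p_{g_*}*\nu\ge m f/\|\bar f\|_1.$$
Convolving with $g$ gives $p_g\le(\|\bar f\|_1/m)\,p_{g_0}$, where $g_0=g_**\nu*g\in\mathcal K$. ∎

The densities in a Hölder, Sobolev, Besov or analytic ball form a set that is stable under convolution. Every bounded noise density with tails $O(|x|^{-d-\epsilon})$ is allowed. Its characteristic function may have zeros and may decay irregularly.

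### 5.2 The scale of Butucea and Comte

Let $d=1$ and $h^*(\zeta)=\int e^{i\zeta x}h(x)\,dx$. For $\lambda=(b,a,r,L)$, put
$$w_\lambda(\zeta)=L^{-1/2}(1+\zeta^2)^{b/2}e^{a|\zeta|^r},\qquad\|h\|_\lambda^2=\frac1{2\pi}\int|h^*|^2w_\lambda^2.$$
Let $\mathcal S_\lambda$ be the set of densities with $\|g\|_\lambda\le1$. The parameter ranges over any set on which $b,a,r\ge0$ are bounded above and $L$ is bounded away from zero. These classes need not be nested. A sufficiently wide Fejér density $g_*$ has $\|g_*\|_\lambda\le1/2$ for all $\lambda$, and then so does every element of $\mathcal K$.

The functional is $\theta(g)=\frac1{2\pi}\int g^*\overline{\psi^*}$. Here $\psi^*$ is Hermitian and locally bounded, and $\psi^*/w_\lambda\in L^2$ for all $\lambda$. Assume that $\bar f\in L^1$ and that $f^*$ has no zeros. Assume also that, for large $\zeta$, the functions $f^*$ and $\psi^*$ are $C^2$ and satisfy, for $j=1,2$,
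$$|f^*|\asymp\zeta^{-\gamma}e^{-\alpha\zeta^\rho},\qquad|(f^*)^{(j)}|\lesssim\zeta^{j(\rho-1)_+}|f^*|,\qquad\rho\le2,$$
$$|\psi^*|\asymp\zeta^{-B}e^{-A\zeta^R},\qquad|(\psi^*)^{(j)}|\lesssim\zeta^{j(R-1)_+}|\psi^*|.$$
As in [4], each of the pairs $(a,r)$, $(\alpha,\rho)$, $(A,R)$ has both entries positive or both zero, and $b>1/2$ when $r=0$.

Put $k=\overline{\psi^*}/f^*$. If $(A,R)=(\alpha,\rho)$, assume in addition that $|k'|\lesssim|k|$ for large $\zeta$. This is automatic when $\rho\le1$. Define
$$\beta_\lambda(T)=\|\psi^*/w_\lambda\|_{L^2(|\zeta|>T)},\qquad\sigma(T)=\min\big\{\|k\|_{L^1[-T,T]},\ \|k\|_{L^2[-T,T]}\big\},$$
$$\Phi_\lambda(\delta)=\inf_{T\ge0}\{\beta_\lambda(T)+\delta\,\sigma(T)\}.$$
Up to constants, $\Phi_\lambda(n^{-1/2})$ is the upper bound given by [4, Proposition 2.1].

**Theorem 4.**

*(a) The minimax risk on $\mathcal S_\lambda$ is of exact order $\Phi_\lambda(n^{-1/2})$.*

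*(b) Let $s_n\gtrsim n^{-1/2}$, and put $\ell_\lambda=\log\big(e+\Phi_\lambda(n^{-1/2})/s_n\big)$. There is one estimator whose risk on every $\mathcal S_\lambda$ is at most $C\varphi_\lambda$, where $C$ does not depend on $\lambda$ or $n$, and*
$$\varphi_\lambda=s_n+\Phi_\lambda\big(\sqrt{\ell_\lambda/n}\big).$$

*(c) Any estimator with risk $O(s_n)$ on at least one of the classes has maximal risk at least $c_\lambda\Phi_\lambda(\sqrt{\ell_\lambda/n})$ on each $\mathcal S_\lambda$, for some $c_\lambda>0$ and all large $n$.*

The natural choice of $s_n$ is the minimax rate of the smoothest class. The main new content is in the lower bounds, which hold in every regime and have no logarithmic gaps.

*Proof of the upper bounds.* Let $K_T(z)=\frac1{2\pi}\int_{-T}^Te^{i\zeta z}k(\zeta)\,d\zeta$. On $\mathcal S_\lambda$, Cauchy–Schwarz gives $|E_gK_T-\theta(g)|\le\beta_\lambda(T)$. Since $p_g\le\|f\|_\infty$, we also have $E_gK_T^2\le C\sigma(T)^2$. The sample mean of $K_T$ proves the upper bound in (a).

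The squared Hellinger distance is at most KL, so Cauchy–Schwarz also gives
$$|E_{g'}K_T-E_gK_T|\le C\sigma(T)\,\mathrm{KL}(P_{g'}\|P_g)^{1/2}.\tag{7}$$

For (b), apply Theorem 3 to the nested classes $\mathcal G_t=\operatorname{conv}\bigcup_{\varphi_\lambda\le t}\mathcal S_\lambda$ with targets $t\ge s_n$, ignoring empty ones. Put $n\delta_t^2=1+2\log(t/s_n)$.

Since $\Phi_\lambda(v\delta)\le v\Phi_\lambda(\delta)$ for $v\ge1$, we have $\varphi_\lambda/s_n\le1+\sqrt{\ell_\lambda}\,e^{\ell_\lambda}\le e^{2\ell_\lambda}$. If $\varphi_\lambda\le t$, it follows that $n\delta_t^2\le5\ell_\lambda(t/\varphi_\lambda)^2$, and so $\Phi_\lambda(\delta_t)<3t$. Choose $T_\lambda$ with $\beta_\lambda(T_\lambda)+\delta_t\sigma(T_\lambda)\le3t$.

Two points of $\mathcal G_t$ are convex combinations from finitely many $\mathcal S_\lambda$. Let $T$ be the largest of the corresponding $T_\lambda$. Both biases are then at most $3t$, and $\delta_t\sigma(T)\le3t$. By (7), $\mathrm{KL}\le\delta_t^2$ forces the gap to be at most $Ct$. Thus $\Gamma(1)\le C$, and Theorem 1 proves (b). ∎

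The lower bounds rest on the next lemma. Its base density must be allowed to spread out as $\delta\to0$.

**Lemma 3.** *For fixed $\lambda$ and small $\delta$, we have $\omega(\mathcal K,\mathcal S_\lambda;n\delta^2)\gtrsim\Phi_\lambda(\delta)$.*

*Proof.* Drop the index $\lambda$. We construct $\xi\ge1$ and $h^*\in C_c^2(0,\infty)$, extended by Hermitian symmetry, such that with $u=h*f$:

1. $\|h^*w\|_2\lesssim1$;
2. $\xi\|h^*\|_1+\xi^{-1}\|(h^*)''\|_1\lesssim1$;
3. $\xi\|u^*\|_2^2+\xi^{-1}\|(u^*)'\|_2^2\lesssim\delta^2$;
4. $\theta(h)\gtrsim\Phi(\delta)$.

To see that this suffices, let $c_\xi$ be the Cauchy density of scale $\xi$, and put $g_0=g_**c_\xi\in\mathcal K$. Since $c_\xi(x-y)\ge c_\xi(x)/(2+2y^2)$, we have $g_0\gtrsim c_\xi$ and $p_{g_0}\gtrsim c_\xi$. Property 2 gives $|h|\lesssim c_\xi$. Property 3 and Plancherel's theorem give $\int u^2/c_\xi\lesssim\delta^2$. Also $\int h=0$. So for a small constant $c>0$, the function $g_0+ch$ lies in $\mathcal S_\lambda$, and $\mathrm{KL}(P_{g_0+ch}\|P_{g_0})\le c^2\int u^2/p_{g_0}\le\delta^2$.

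Put $W=w/|f^*|$ and $m=\max(r,R)$. For large $T$,
$$\beta(T)\asymp T^{(1-m)/2}\,|\psi^*(T)|/w(T),\qquad w(T)\gtrsim T^{1/2}.\tag{8}$$
Since $|k|\asymp\zeta^{\gamma-B}\exp(\alpha\zeta^\rho-A\zeta^R)$, the following three cases are exhaustive.

*Case I: $k\in L^2$.* Here $\Phi(\delta)\lesssim\delta$. Take $\xi=1$ and $h^*=\delta\chi\psi^*$, where $\chi\ge0$ is a fixed smooth bump far from the origin.

*Case II: $(A,R)=(\alpha,\rho)$ and $\gamma-B\ge-1/2$.* Choose $T$ with $\delta W(T)=1$, and put $S=\|k\|_{L^2[-T,T]}$. By (8), $\beta(T)\lesssim\delta\sqrt T\,|k(T)|\lesssim\delta S$. Hence $\Phi(\delta)\lesssim\delta S$.

Fix a large $\zeta_1$. Let $0\le\chi\le1$ be supported in $[\zeta_1,T/2]$, equal to $1$ on $[\zeta_1+1,T/2-1]$, and have uniformly bounded first and second derivatives. Take $\xi=1$ and $u^*=\delta\chi\bar k/S$.

Then $\theta(h)\asymp\delta S$, which is property 4. Property 3 follows from $|k'|\lesssim|k|$. Property 1 follows from $W\lesssim W(T)$ on the support. By Cauchy–Schwarz, the left side of property 2 is
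$$\lesssim\delta\,T^{1/2+2(\rho-1)_+}/|f^*(T/2)|\lesssim\delta W(T)=1.$$

*Case III: $\rho>R$, or $\rho=R>0$ and $\alpha>A$.* Choose a large $T$ with $\delta W(T)=T^{(\rho-1)_+/2}$. Put
$$d=T^{1-\min(m,\rho)},\qquad\xi=\max(1,1/d).$$
Here $\sigma(T)\asymp|k(T)|\min(T^{1-\rho},T^{(1-\rho)/2})$. Together with (8), this gives
$$\Phi(\delta)\lesssim\sqrt d\,|\psi^*(T)|/w(T).\tag{9}$$

Let $I=[T-d,T]$ if $m\ge\rho$, and $I=[T+d,T+2d]$ if $m<\rho$. Let $\chi\ge0$ be a fixed smooth bump rescaled to $I$, and take
$$h^*=\frac{\chi}{w(T)\sqrt d}\,\frac{\psi^*}{|\psi^*|}.$$
On $I$ we have $|\psi^*|\asymp|\psi^*(T)|$ and $w\lesssim w(T)$. This gives property 1. It also shows that $\theta(h)$ has the order of the right side of (9), which gives property 4.

Each derivative of $h^*$ costs a factor $O(\xi)$. Since $1/T\le d\le T$, the left side of property 2 is
$$\lesssim\xi\sqrt d/w(T)\le\sqrt T/w(T)\lesssim1.$$

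If $m\ge\rho$, then $\xi=T^{(\rho-1)_+}$ and $|f^*|\asymp|f^*(T)|$ on $I$. The left side of property 3 is then $\lesssim\xi/W(T)^2=\delta^2$. If $m<\rho$, then $|f^*|\lesssim|f^*(T)|\exp(-cT^{\rho-m})$ on $I$. This factor absorbs all powers of $T$, so property 3 holds again. ∎

*Proof of the lower bounds in Theorem 4.* Lemma 3 and (3) with $s=t$ prove (a).

For (c), let $t$ be the estimator's maximal risk on $\mathcal S_\lambda$, which we may assume finite. Its risk on $\mathcal K$ is at most $s=\min(t,Cs_n)$. By (a), $1+2\log(t/s)\gtrsim\ell_\lambda$. Also $\ell_\lambda/n\to0$. Applying (3), (1) and Lemma 3 to the two classes $\mathcal K\subset\mathcal S_\lambda$ gives
$$t\gtrsim\omega(\mathcal K,\mathcal S_\lambda;\ell_\lambda)\gtrsim\Phi_\lambda\big(\sqrt{\ell_\lambda/n}\big).\qquad∎$$

By (7), the perturbation in Case III satisfies $\theta(h)\lesssim\Phi(\delta)$. So (9) gives the exact order of $\Phi$. For point evaluation with $r=\rho>0$, this order is $\delta^{a/(a+\alpha)}$ times a power of $\log(1/\delta)$. The price of not knowing $a$, in mean squared error, is therefore $(\log n)^{a/(a+\alpha)}$. This is smaller than the factor $\log n$ listed in [4, Table 2].

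## 6. An exact constant for Gaussian and stable noise

Let $f^*(\zeta)=e^{-\alpha|\zeta|^\rho}$ with $1<\rho\le2$, and let $\theta(g)=g(0)$. Fix $L>0$ and $0<a_1<a_2$. For $a\in[a_1,a_2]$, write $\mathcal S_a$ and $\|\cdot\|_a$ for the class and norm with $\lambda=(0,a,\rho,L)$. Put $\tau=\tau_a=\alpha/(a+\alpha)$.

Define the probability densities
$$\pi_0(x)=\frac{\sin\pi\tau}{2(1-\tau)(\cosh\pi x-\cos\pi\tau)},\qquad\pi_1(x)=\frac{\sin\pi\tau}{2\tau(\cosh\pi x+\cos\pi\tau)},$$
and the constant
$$H_\tau=\exp\Big((1-\tau)\int\pi_0\log\pi_0+\frac\tau2\int\pi_1\log\pi_1\Big).$$
For example, $H_{1/2}=2^{-3/4}$. Finally, put
$$\Omega_a(\delta)=2H_\tau\,(L/2)^{\tau/2}\,\delta^{1-\tau}\Big[\rho\,(a+\alpha)^{1/\rho}\big(\log\tfrac1\delta\big)^{1-1/\rho}\Big]^{\tau/2-1},$$
$$y_a=(\tau_a-\tau_{a_2})\log n+(\log\log n)^2,\qquad\varphi_a=\Omega_a\big(\sqrt{y_a/n}\big).$$

**Theorem 5.** *There are estimators with*
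$$\limsup_{n\to\infty}\ \sup_{a\in[a_1,a_2]}\ \sup_{g\in\mathcal S_a}\operatorname{risk}(\hat\theta,g)/\varphi_a\le1.$$
*Conversely, suppose an estimator has risk at most $n^{-(1-\tau_{a_2})/2+o(1)}$ on $\mathcal S_{a_2}$, that is, it attains the optimal exponent there. Then, for every fixed $a<a_2$, its maximal risk on $\mathcal S_a$ is at least $(1-o(1))\varphi_a$.*

The constant comes from a sharp three-lines inequality. Inequalities of this type are known in complex analysis [11, 8]. We prove the version we need.

**Lemma 4.** *Let $\nu$ be a complex measure of total variation at most $1$ with $\frac1{2\pi}\int|\nu^*(k)|^2e^{2k}dk\le1$. Then*
$$\Big|\frac1{2\pi}\int\nu^*(k)e^{\tau k}dk\Big|\le H_\tau.$$
*The value $H_\tau$ is approached by measures $v(x)\,dx$ with $v^*\in C_c^\infty$.*

*Proof.* By dominated convergence, we may first convolve $\nu$ with a narrow Gaussian. Then $v(z)=\frac1{2\pi}\int e^{-ikz}\nu^*(k)\,dk$ is entire and bounded on the strip $0\le\operatorname{Im}z\le1$. It satisfies $\|v\|_1\le1$ and $\|v(\cdot+i)\|_2\le1$.

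The harmonic measure of the strip at $i\tau$ has densities $(1-\tau)\pi_0$ and $\tau\pi_1$ on the two boundary lines. By subharmonicity,
$$\log|v(i\tau)|\le(1-\tau)\int\pi_0\log|v|+\frac\tau2\int\pi_1\log|v(\cdot+i)|^2.$$
Jensen's inequality bounds the right side by $\log H_\tau$.

For sharpness, let $\log|v|$ be the Poisson integral of the boundary values $\log\pi_0$ and $\frac12\log\pi_1$. Choose its harmonic conjugate so that $v(i\tau)=H_\tau$. Both boundary norms equal $1$, and $|v(x+iy)|\lesssim e^{-\pi|x|/2}$. So $v^*$ is smooth, and by Cauchy's theorem $v(\cdot+iy)$ has Fourier transform $e^{yk}v^*(k)$.

Now multiply $v^*$ by $\chi(\epsilon k)$, where $\chi$ is the characteristic function of a probability law and is smooth with compact support. This preserves both constraints, and the integral tends to $H_\tau$ as $\epsilon\to0$. ∎

**Lemma 5.** *Let $\delta\to0$, and let $a\le a'$ in $[a_1,a_2]$ depend on $\delta$. Then:*

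1. *$\omega(\mathcal S_{a'},\mathcal S_a;n\delta^2)\lesssim\Omega_a(\delta)$.*
2. *If $(a'-a)\log(1/\delta)\to\infty$, then $\omega(\mathcal S_{a'},\mathcal S_a;n\delta^2)\le(1+o(1))\,\Omega_a(\delta)$.*
3. *$\omega(\mathcal K,\mathcal S_a;n\delta^2)\ge(1-o(1))\,\Omega_a(\delta)$.*

*Proof.* Passing to subsequences, we may assume that $a$, and hence $\tau$, converges. In limiting expressions $\tau$ denotes its limit. Note that $H_\tau$ is continuous in $\tau$.

Put $c=a+\alpha$. Define $T\to\infty$, $\xi\to\infty$ and $U$ by
$$\xi=c\rho T^{\rho-1},\qquad2\delta^2e^{2cT^\rho}=L\xi,\qquad U=2\delta\xi^{-1}e^{\alpha T^\rho}.$$
Then $cT^\rho\sim\log(1/\delta)$ and $\Omega_a(\delta)\sim H_\tau U$.

For $\zeta>0$, write $\zeta=T+k/\xi$ and $E(k)=c(\zeta^\rho-T^\rho)$. Then $E(k)\to k$ locally in $C^2$. Moreover $E(k)\ge k$ everywhere, and $E(k)\le k/\rho$ for $k\le0$.

For real $h$, put $V(k)=\delta^{-1}h^*(\zeta)f^*(\zeta)$ when $\zeta>0$, and $V=0$ otherwise. A change of variables gives
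$$h(0)=U\operatorname{Re}\frac1{2\pi}\int Ve^{\tau E}\,dk,\qquad\|h\|_a^2=\frac1{2\pi}\int|V|^2e^{2E}\,dk.\tag{10}$$

*Part 1.* Let $h=g'-g$, where $g\in\mathcal S_{a'}$, $g'\in\mathcal S_a$ and $\mathrm{KL}(Q\|P)\le\delta^2$. Pinsker's inequality gives $|V|\le\sqrt2$, and $\|h\|_a\le2$. In the first integral of (10), the range $k<-M$ therefore contributes $O(e^{-\tau M/\rho})$. By Cauchy–Schwarz, the range $k>M$ contributes $O(e^{-(1-\tau)M})$. Taking $M=0$ proves part 1.

*Part 2.* Let $V_\infty$ be a weak-* limit of $V$ in $L^\infty$ along a subsequence. By the tail bounds just proved,
$$h(0)/U\to\operatorname{Re}\frac1{2\pi}\int V_\infty e^{\tau k}\,dk.$$
The frequencies $|\zeta|\ge T/2$ contribute at most $e^{-2(a'-a)(T/2)^\rho}\to0$ to $\|g\|_a^2$. Lower semicontinuity then gives $\frac1{2\pi}\int|V_\infty|^2e^{2k}\le1$. By Lemma 4, it remains to show that $V_\infty$ is the transform of a measure of total variation at most $1$.

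Let $\kappa\in C_c^\infty$, and suppose $G(x)=\int e^{ikx}\kappa(k)\,dk$ has $\|G\|_\infty\le1$. Put $F(x)=\operatorname{Re}[e^{iTx}G(x/\xi)]$. For small $\delta$,
$$\int F\,(q-p)=\delta\operatorname{Re}\int\kappa V,\qquad E_PF^2\le\tfrac12+\tfrac12\|\kappa\|_1^2f^*(T)=\tfrac12+o(1).$$
The second bound holds because $e^{2iTx}G(x/\xi)^2$ contains only frequencies above $T$. The variational formula for KL gives
$$2\delta\int F\,(q-p)\le\delta^2+\log E_Pe^{2\delta(F-E_PF)}\le2\delta^2+o(\delta^2).$$
Pass to the limit and rotate the phase of $\kappa$. This gives $|\int\kappa V_\infty|\le\|G\|_\infty$ for every $\kappa\in C_c^\infty$. The Riesz representation theorem supplies the required measure.

*Part 3.* Take a nearly extremal $v$ from Lemma 4, scaled down slightly so that both constraints are strict. Define a real function $h$ by $V=v^*$. By (10), $\limsup\|h\|_a<1$, and the limit of $h(0)/U$ is as close to $H_\tau$ as we wish. Also $\int h=0$, and
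$$u(x):=(h*f)(x)=\frac{2\delta}\xi\operatorname{Re}\big[e^{-iTx}v(x/\xi)\big].$$
The functions $v^*e^{\tau E}$ have fixed compact support and are bounded in $C^2$. Hence $|h|\lesssim U\xi\,c_\xi$, where $U\xi\to0$.

Put $\mu=|v|+(1-\|v\|_1)c_1$, which is a probability density, and let
$$g_0=g_**\big(\xi^{-1}\mu(\cdot/\xi)\big)\in\mathcal K.$$
As in Lemma 3, $g_0\gtrsim c_\xi$ and $p_{g_0}\gtrsim c_\xi$. Dominated convergence gives $\|g_0\|_a\to0$ and $\xi p_{g_0}(\xi x)\to\mu(x)$. So $g_0+h\in\mathcal S_a$ eventually, and $u/p_{g_0}\to0$ uniformly.

By dominated convergence and the Riemann–Lebesgue lemma,
$$\mathrm{KL}(P_{g_0+h}\|P_{g_0})\sim\frac12\int\frac{u^2}{p_{g_0}}\sim\delta^2\int\frac{|v|^2}\mu.$$
The last integral is at most $\|v\|_1<1$. So the pair is eventually admissible, which proves part 3. ∎

*Proof of Theorem 5.* Symmetric stable densities are bounded and unimodal, so $\bar f\in L^1$ and Theorem 3 applies. Uniformly in $a$,
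$$2\log\varphi_a=-(1-\tau_a)\log n+O(\log\log n).$$

*Upper bound.* By Theorem 1, it suffices to show that $\limsup\Gamma(K)\le1$ for each fixed $K$. Take a pair occurring in $\Gamma(K)$, with $g\in\mathcal S_{a'}$, $g'\in\mathcal S_a$, $\varphi_{a'}\le s$ and $\varphi_a\le t$. By nesting, we may assume $a\le a'$. Put
$$z=t/\varphi_a\ge1,\qquad y'=(\tau_a-\tau_{a'})\log n+C\log\log n,$$
with $C$ a large constant. Then $K+2\log(t/s)\le y'+2\log z\le zy'$. Shrinking gives
$$\Delta/t\le\omega(\mathcal S_{a'},\mathcal S_a;y')/\varphi_a.$$
For large $n$ we have $y'\le y_a$. Along a subsequence on which $(a'-a)\log n\to\infty$, the right side is at most $1+o(1)$ by Lemma 5(2). Along a subsequence on which $(a'-a)\log n$ is bounded, we have $y'=o(y_a)$, and the right side tends to $0$ by Lemma 5(1).

*Lower bound.* Fix $a<a_2$. Suppose that, along a subsequence, the maximal risk on $\mathcal S_a$ is at most $c_0t$, where $t=\varphi_a$ and $c_0>0$. Choose $s=n^{-(1-\tau_{a_2})/2+o(1)}$ such that the risk on $\mathcal S_{a_2}$ is at most $c_0s$. Then $s=o(t)$ and $2\log(t/s)-K\sim y_a$. Theorem 1 for these two classes and Lemma 5(3) give
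$$c_0\ge(1-\varepsilon)\,\frac{\omega\big(\mathcal S_{a_2},\mathcal S_a;\,2\log(t/s)-K\big)}{s+t}\ge1-\varepsilon-o(1).$$
Since $\varepsilon$ is arbitrary, $c_0\ge1$. ∎
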